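\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\al}{\alpha}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Markov factors on cuspidal domains]{$L_p$ Markov factors on cuspidal domains and the Kakeya conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<\gamma<1$, and let $K\subset\RR^d$ be a $\Lip\gamma$ domain, that is, a compact set each point of which is the vertex of a cusp of order $1/\gamma$ and fixed size contained in $K$. The uniform Markov factors of $K$ are known to be $O(n^{2/\gamma})$. We decide whether the same estimate holds in $L_p(K)$, $1\le p<\infty$. It holds for every such domain in the plane, and it fails in each dimension $d\ge3$. The weaker estimate $O(n^{2/\gamma+\varepsilon})$ holds in $\RR^3$, and its validity in all dimensions is equivalent to the Kakeya conjecture.
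\end{abstract}

\maketitle

\section{Introduction}

We write $|x|$ for the Euclidean norm of a vector, $|x|_\infty$ for its maximum norm, and $|E|$ for the Lebesgue measure of a set. Let $\Pi_n^d$ denote the real polynomials of total degree at most $n$ on $\RR^d$. For a compact set $K\subset\RR^d$ of positive measure and $1\le p\le\infty$, let $\|\cdot\|_p$ be the norm of $L_p(K,dx)$. The $L_p$ Markov factors of $K$ are
$$M_{n,p}(K):=\sup_{0\ne P\in\Pi_n^d}\frac{\|\,|\nabla P|\,\|_p}{\|P\|_p}.$$
We write $A\ll B$ or $B\gg A$ if $A\le CB$, and $A\asymp B$ if $A\ll B\ll A$. The constants may depend on fixed data such as $d$, $p$ and $K$, but not on the polynomial or its degree.

Throughout the paper $d\ge2$, $0<\gamma<1$ and $\al:=1/\gamma$. We call a nonempty compact set $K\subset\RR^d$ a \emph{$\Lip\gamma$ domain} if there is $\kappa\in(0,1]$ such that for every $x\in K$ one can find a unit vector $e$ with
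\begin{equation}\label{1.1}
\{x+te+v:\ 0\le t\le\kappa,\ v\perp e,\ |v|\le\kappa t^{\al}\}\subset K .
\end{equation}
For $\gamma=1$ this would be the usual interior cone condition. No assumption is made on how $e$ depends on $x$.

Let us recall what is known. On an interval $M_{n,p}\asymp n^2$, by A.~A.~Markov for $p=\infty$ and by Hille, Szeg\H o and Tamarkin \cite{HST} for $1\le p<\infty$. The bound $n^2$ persists on convex bodies, see Wilhelmsen \cite{Wi} and Ditzian \cite{Di}. Goetgheluck \cite{G} discovered that a cusp raises the exponent, and Paw{\l}ucki and Ple\'sniak \cite{PP} proved polynomial bounds for a wide class of sets with cusps. For $\Lip\gamma$ domains one has the sharp estimate
$$M_{n,\infty}(K)\ll n^{2/\gamma},$$
see Baran \cite{Ba} and Kro\'o and Szabados \cite{KS}. Its expected counterpart is
\begin{equation}\label{1.2}
M_{n,p}(K)\ll n^{2/\gamma},\qquad 1\le p<\infty .
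\end{equation}
Kro\'o \cite{Kr} proved \eqref{1.2} under the additional assumption that $K$ is a piecewise graph domain, and showed that the exponent cannot be lowered. To our knowledge it has remained open whether the cusp condition alone implies \eqref{1.2}, even in the plane and even with $2/\gamma+\varepsilon$ in place of $2/\gamma$. In the uniform norm the cusps can be treated one at a time, whereas in $L_p$ one has to understand how they overlap.

Our first two theorems answer the question about \eqref{1.2} in every dimension.

\begin{thm}\label{T1}
Let $K\subset\RR^2$ be a $\Lip\gamma$ domain and $1\le p<\infty$. Then
$$M_{n,p}(K)\ll n^{2/\gamma}.$$
\end{thm}

\begin{thm}\label{T2}
Let $d\ge3$ and $1\le p<\infty$. There is a $\Lip\gamma$ domain $K\subset\RR^d$ such that, for every $\theta<\frac{d-2}{p+1+\gamma}$,
$$M_{n,p}(K)\gg n^{2/\gamma}(\log n)^{\theta},\qquad n\ge2 .$$
\end{thm}

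It remains to ask whether at least the exponent $2/\gamma$ is correct. A \emph{tube} of length $\ell$, radius $r$ and direction $e$ is a set
$$\tau=\{c+te+v:\ |t|<\ell/2,\ v\perp e,\ |v|<r\}.$$
It is a \emph{$\delta$-tube} if $\ell=1$ and $r=\delta\le1$. We denote by $R\tau$ the image of $\tau$ under the homothety with center $c$ and ratio $R$. Angles between tubes are angles between their axes. We use the Kakeya conjecture in the following discretized form.

\medskip
\noindent$({\rm K}_d)$ \emph{For every $\varepsilon>0$ there is $c>0$ such that the union of any $N$ $\delta$-tubes in $\RR^d$, making pairwise angles at least $\delta$, has measure at least $cN\delta^{d-1+\varepsilon}$.}
\medskip

The statement $({\rm K}_2)$ is classical, see C\'ordoba \cite{C}, and $({\rm K}_3)$ is a theorem of Wang and Zahl \cite[Theorem 1.2]{WZ}. It is often stated for tubes in a fixed ball. This is no restriction, since the tubes can be grouped according to the cube of a fixed grid that contains their center.

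\begin{thm}\label{T3}
Let $1\le p<\infty$.

{\rm(i)} If $({\rm K}_d)$ holds, then for every $\Lip\gamma$ domain $K\subset\RR^d$ and every $\varepsilon>0$,
\begin{equation}\label{1.3}
M_{n,p}(K)\ll n^{2/\gamma+\varepsilon}.
\end{equation}

{\rm(ii)} If $({\rm K}_{d_0})$ fails for some $d_0$, then there are $d$, $\varepsilon>0$ and a $\Lip\gamma$ domain $K\subset\RR^d$ for which \eqref{1.3} fails.
\end{thm}

\begin{cor}
The estimate \eqref{1.3} holds for all $\Lip\gamma$ domains in $\RR^3$, and there $\varepsilon$ cannot be omitted. For any fixed $\gamma\in(0,1)$ and $p\in[1,\infty)$, its validity in all dimensions is equivalent to the validity of $({\rm K}_d)$ for all $d$.
\end{cor}

For $d\ge4$ our upper bound is thus conditional. Part (ii) shows that an unconditional proof in all dimensions would prove the Kakeya conjecture.

The paper is arranged as follows. Section 2 contains two lemmas on polynomials of one variable and a lemma on dilated tubes. In Section 3 we show that if $\nabla P$ is large at a point of $K$, then $P$ is large on a nearby tube inside $K$. In Section 4 we build domains from families of lines and bound their Markov factors from below. The theorems are proved in Section 5.

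\section{Preliminaries}

\subsection{Polynomials of one variable}

We shall replace a slowly varying weight by a comparable polynomial. This device comes from the theory of doubling weights, see \cite{MT}, \cite[Lemma 4.6]{Da} and \cite[Lemma 3.3]{LWW}. In our case there is an explicit formula.

\begin{lem}\label{L21}
For positive integers $\mu$ and $n$ there is $Q=Q_{n,\mu}\in\Pi^1_{\mu(n-1)}$ such that
$$Q(t)\asymp(1+n^2t)^{-\mu},\qquad |Q'(t)|\ll n^2,\qquad 0\le t\le1,$$
with constants depending only on $\mu$.
\end{lem}

\begin{proof}
With the Chebyshev polynomial $T_n$, put
$$Q(t)=\Big(\frac{1-T_n(1-2t)/T_n(1+2n^{-2})}{1+n^2t}\Big)^{\mu}.$$
The numerator vanishes at $t=-n^{-2}$, so $Q$ is a polynomial. Since $T_n(1+2n^{-2})\ge3$, the numerator lies in $[2/3,4/3]$ for $0\le t\le 1$. The bound for $Q'$ follows from Markov's inequality.
\end{proof}

\begin{lem}\label{L22}
Let $q\in\Pi_N^1$, $N\ge1$, satisfy $|q|\le1$ on $[0,1]$ and $|q(0)|\ge\eta>0$. Then for $0<b\le1$ and $h>0$,
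$$\big|\{t\in[0,b]:\ |q(t)|<e^{-h}\}\big|\ll\frac{\sqrt b\,(1+N^2b)}{Nh}\cdot\frac{\log(4/\eta)}{\sqrt\eta},$$
with an absolute constant.
\end{lem}

\begin{proof}
The function $g(\theta)=q(\sin^2\frac\theta2)$ is an even trigonometric polynomial of degree at most $N$, bounded by $1$ on $\RR$. By Bernstein's inequality, $|g''(z)|\le N^2e^{N|\operatorname{Im}z|}$. Since $g'(0)=0$, we get $|g(iy)|\ge\eta/2$ for $y=\sqrt\eta/(2N)$. The function $e^{iNz}g(z)$ is bounded and holomorphic in the upper half-plane, and therefore
$$\frac1\pi\int_{\RR}\log\frac1{|g(\theta)|}\,\frac{y\,d\theta}{\theta^2+y^2}\le Ny+\log\frac2\eta\le\log\frac4\eta .$$
The integrand is nonnegative. If $\theta\in[0,\pi]$ and $t=\sin^2\frac\theta2\le b$, then $\theta\le\pi\sqrt b$, and so
$$\frac{y}{\theta^2+y^2}\gg\frac{N\sqrt\eta}{1+N^2b},\qquad \frac{dt}{d\theta}\le\sqrt b .$$
Chebyshev's inequality completes the proof.
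\end{proof}

\subsection{Unions of dilated tubes}

The next lemma is a variant of known estimates. Part (i) is C\'ordoba's $L_2$ argument \cite{C}, with the range of angles taken into account. Part (ii) rests on the projective transformation that relates the Kakeya and Nikodym problems, see \cite{T}. It is a form of the tube doubling estimate, for which see \cite{Ke} and \cite{WZ}. We give the proofs because we need the dependence on the parameters.

\begin{lem}\label{L23}
Let $\TT$ be a family of $\delta$-tubes contained in a measurable set $E\subset\RR^d$, and let $R\ge1$.

{\rm(i)} Let $d=2$ and $A\ge1$. Suppose that each $\tau\in\TT$ has a measurable subset $S(\tau)$ with $|S(\tau)|\ge|\tau|/2$, and that the angle between $\tau$ and $\tau'$ is at most $A\delta$ whenever $S(\tau)\cap S(\tau')\neq\emptyset$. Then
$$\Big|\bigcup_{\tau\in\TT}R\tau\Big|\ll R^4\log(2A)\,|E|,$$
with an absolute constant.

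{\rm(ii)} If $({\rm K}_d)$ holds, then for every $\varepsilon>0$,
$$\Big|\bigcup_{\tau\in\TT}R\tau\Big|\ll R^{4d}\delta^{-\varepsilon}|E|,$$
with a constant depending only on $d$ and $\varepsilon$.
\end{lem}

\begin{proof}
Since tubes are open, we may assume that $\TT$ is finite. Write points as $(s,y)\in\RR\times\RR^{d-1}$. After splitting $\TT$ into boundedly many subfamilies and rotating, we may assume that each axis is the graph of an affine function $y=l_\tau(s)$ whose slope $\sigma_\tau$ satisfies $|\sigma_\tau|\le1$. If $s_\tau$ is the first coordinate of the center of $\tau$, then
\begin{equation}\label{2.1}
\{|s-s_\tau|\le\tfrac18,\ |y-l_\tau(s)|\le\tfrac\delta4\}\subset\tau\subset\{|y-l_\tau(s)|<2\delta\}.
\end{equation}

Fix $u\in\RR$ and consider the tubes for which $R\tau$ meets the hyperplane $s=u$. They lie in $E_u:=E\cap\{|s-u|\le3R\}$. Among them choose a maximal collection $\tau_1,\dots,\tau_N$ for which the points $b_i:=l_{\tau_i}(u)$ are $\delta$-separated, and write $\sigma_i=\sigma_{\tau_i}$. The section of $\bigcup R\tau$ by the hyperplane is covered by the balls of radius $3R\delta$ about the $b_i$. Hence, if we show for every $u$ that
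\begin{equation}\label{2.2}
N\delta^{d-1}\le D\,|E_u|,
\end{equation}
then integration in $u$ gives $|\bigcup R\tau|\ll DR^d|E|$. In proving \eqref{2.2} we may take $u=0$.

(i) Order the tubes so that $b_1<\dots<b_N$. If $S(\tau_i)$ meets $S(\tau_j)$, then
$$|i-j|\,\delta\le|b_i-b_j|\le4\delta+3R|\sigma_i-\sigma_j|,\qquad|\sigma_i-\sigma_j|\le2A\delta .$$
Thus $|i-j|\le10RA$. If moreover $|i-j|\ge8$, then \eqref{2.1} gives
$$|\tau_i\cap\tau_j|\le\frac{16\delta^2}{|\sigma_i-\sigma_j|}\ll\frac{R\delta}{|i-j|}.$$
By the Cauchy--Schwarz inequality,
$$(N\delta)^2\le|E_0|\sum_{i,j}|S(\tau_i)\cap S(\tau_j)|\ll|E_0|\,N\delta R\log(2RA).$$
This proves \eqref{2.2} with $D\ll R^2\log(2A)$.

(ii) We first record a consequence of $({\rm K}_d)$. Let $I$ be an interval of length $\ell$, let $b_1,\dots,b_{N'}\in[0,1]^{d-1}$ be $\delta$-separated, and let $\sigma_i\in\RR^{d-1}$ be arbitrary. Then
\begin{equation}\label{2.3}
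\Big|\bigcup_{i\le N'}\{s\in I,\ |y-\sigma_i-sb_i|\le\ell\delta\}\Big|\gg\ell^dN'\delta^{d-1+\varepsilon}.
\end{equation}
Indeed, the $i$th set contains a tube of length $\ell/2$ and radius $c_d\ell\delta$ parallel to $(1,b_i)$, and these tubes make angles $\gg\delta$ with each other.

Each interval $[s_{\tau_i}-\frac18,s_{\tau_i}+\frac18]$ contains an interval $J=[\frac k{16},\frac{k+1}{16}]$, $k\in\mathbb Z$, with $0\notin J$. The same $J$ serves for $\gg N/R$ indices, and we keep only these. By symmetry let $J\subset[\frac1{16},3R]$. By \eqref{2.1}, the sets
$$G_i=\{s\in J,\ |y-b_i-s\sigma_i|\le\delta/4\}$$
lie in $E_0$. Group the indices according to the unit lattice cube containing $b_i$. A point belongs to sets $G_i$ from at most $CR^{d-1}$ different groups.

Consider a group of $N'$ indices, and translate its cube to $[0,1]^{d-1}$. The Jacobian of $(s,y)\mapsto(1/s,y/s)$ is at most $16^{d+1}$ in modulus for $s\in J$. This map sends $G_i$ onto
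$$\{1/s\in J,\ |y-\sigma_i-sb_i|\le s\delta/4\}.$$
So \eqref{2.3} applies with $\ell=(12R)^{-2}$, and the union of the $G_i$ in the group has measure $\gg R^{-2d}N'\delta^{d-1+\varepsilon}$. Summing over the groups, we obtain \eqref{2.2} with $D\ll R^{3d}\delta^{-\varepsilon}$.
\end{proof}

\section{Upper estimates of the gradient at the vertex of a cusp}

In this section $K\subset\RR^d$ is a $\Lip\gamma$ domain. After dilating $K$ and decreasing $\kappa$, we may assume that \eqref{1.1} holds with the range $0\le t\le1$. We fix $\mu=4d+1$ and let $Q=Q_{n,\mu}$. A \emph{dyadic number} is one of $1,2,4,\dots$.

Let $\mathcal C=\{(t,w)\in\RR\times\RR^{d-1}:\ |w|\le t\le1\}$. By Markov's inequality for convex bodies \cite{Wi}, there is $C_1=C_1(d)\ge1$ such that
\begin{equation}\label{3.1}
\max_{\mathcal C}|\nabla F|\le C_1n^2\max_{\mathcal C}|F|,\qquad F\in\Pi^d_{(\mu+1)n}.
\end{equation}
Put
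\begin{equation}\label{3.2}
\ell:=\frac1{8C_1n^2},\qquad \delta:=\kappa\ell^{\al-1}\asymp n^{2-2\al}.
\end{equation}

\begin{prop}\label{P31}
Let $P\in\Pi_n^d$. To every $x\in K$ with $\nabla P(x)\ne0$ one can assign dyadic numbers $R=R_x$ and $\rho=\rho_x$ and a tube $\tau_x\subset K$ of length $\ell$ and radius $\delta\ell$ such that
\begin{equation}\label{3.3}
x\in R\tau_x,\qquad |P|\gg R^{\mu}\rho\,n^{-2\al}|\nabla P(x)|\quad\text{on }\tau_x .
\end{equation}
If $d=2$, one can also choose measurable sets $S_x\subset\tau_x$ with $|S_x|\ge|\tau_x|/2$ and the following property. If $x$ and $x'$ have the same parameters $(R,\rho)$ and $S_x\cap S_{x'}\neq\emptyset$, then the angle between $\tau_x$ and $\tau_{x'}$ is at most
\begin{equation}\label{3.4}
\delta\exp(CR^3\rho^{2/3}).
\end{equation}
All constants depend only on $d$, $\gamma$ and $\kappa$.
\end{prop}

\begin{proof}
Take $e$ as in \eqref{1.1} and identify $e^\perp$ isometrically with $\RR^{d-1}$. Define
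$$\Phi(t,w)=x+te+\delta w,\qquad F(t,w)=Q(t)\,P(\Phi(t,w)),\qquad B=\max_{\mathcal C}|F|>0 .$$
Writing $\nabla_\perp$ for the gradient along $e^\perp$, we have
\begin{equation}\label{3.5}
Q\cdot(\partial_eP)\circ\Phi=\partial_tF-\frac{Q'}{Q}F,\qquad \delta\,Q\cdot(\nabla_\perp P)\circ\Phi=\nabla_wF .
\end{equation}
At the origin, \eqref{3.1} and Lemma \ref{L21} give
\begin{equation}\label{3.6}
|\partial_eP(x)|\ll n^2B,\qquad|\nabla P(x)|\ll n^2B/\delta\ll n^{2\al}B .
\end{equation}
Hence there is a dyadic number $\rho$ with
\begin{equation}\label{3.7}
\rho\asymp n^{2\al}B/|\nabHmm.

Let $|F|$ attain its maximum at $\xi\in\mathcal C$. The diameter of $\mathcal C$ is $2$, so \eqref{3.1} shows that $|F|\ge B/2$ on the subset $\xi+2\ell(\mathcal C-\xi)$ of $\mathcal C$.

\end{equation}
\end{proof}
\end{document}

The text above was cut off inside the proof of Proposition 3.1. The complete paper follows and replaces it.

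```latex
\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\al}{\alpha}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Markov factors on cuspidal domains]{$L_p$ Markov factors on cuspidal
domains and the Kakeya conjecture}

\begin{abstract}
Let $0<\gamma<1$, and let $K\subset\RR^d$ be a $\Lip\gamma$ domain, that is, a
compact set each point of which is the vertex of a cusp of order $1/\gamma$ and
fixed size contained in $K$. The uniform Markov factors of $K$ are known to be
$O(n^{2/\gamma})$. We decide whether the same estimate holds in $L_p(K)$,
$1\le p<\infty$. It holds for every such domain in the plane, and it fails in
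each dimension $d\ge3$. The weaker estimate $O(n^{2/\gamma+\varepsilon})$ holds
in $\RR^3$, and its validity in all dimensions is equivalent to the Kakeya
conjecture.
\end{abstract}

\maketitle

\section{Introduction}

We write $|x|$ for the Euclidean norm of a vector, $|x|_\infty$ for its maximum
norm, and $|E|$ for the Lebesgue measure of a set. Let $\Pi_n^d$ denote the real
polynomials of total degree at most $n$ on $\RR^d$. For a compact set
$K\subset\RR^d$ of positive measure and $1\le p\le\infty$, let $\|\cdot\|_p$ be
the norm of $L_p(K,dx)$. The $L_p$ Markov factors of $K$ are
$$M_{n,p}(K):=\sup_{0\ne P\in\Pi_n^d}\frac{\|\,|\nabla P|\,\|_p}{\|P\|_p}.$$
We write $A\ll B$ or $B\gg A$ if $A\le CB$, and $A\asymp B$ if $A\ll B\ll A$. The
constants may depend on fixed data such as $d$, $p$ and $K$, but not on the
polynomial or its degree.

Throughout the paper $d\ge2$, $0<\gamma<1$ and $\al:=1/\gamma$. We call a
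nonempty compact set $K\subset\RR^d$ a \emph{$\Lip\gamma$ domain} if there is
$\kappa\in(0,1]$ such that for every $x\in K$ one can find a unit vector $e$ with
\begin{equation}\label{1.1}
\{x+te+v:\ 0\le t\le\kappa,\ v\perp e,\ |v|\le\kappa t^{\al}\}\subset K .
\end{equation}
For $\gamma=1$ this would be the usual interior cone condition. No assumption is
made on how $e$ depends on $x$.

Let us recall what is known. On an interval $M_{n,p}\asymp n^2$, by A.~A.~Markov
for $p=\infty$ and by Hille, Szeg\H o and Tamarkin \cite{HST} for
$1\le p<\infty$. The bound $n^2$ persists on convex bodies, see Wilhelmsen
\cite{Wi} and Ditzian \cite{Di}. Goetgheluck \cite{G} discovered that a cusp
raises the exponent, and Paw{\l}ucki and Ple\'sniak \cite{PP} proved polynomial
bounds for a wide class of sets with cusps. For $\Lip\gamma$ domains one has the
sharp estimate
$$M_{n,\infty}(K)\ll n^{2/\gamma},$$
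see Baran \cite{Ba} and Kro\'o and Szabados \cite{KS}. Its expected counterpart is
\begin{equation}\label{1.2}
M_{n,p}(K)\ll n^{2/\gamma},\qquad 1\le p<\infty .
\end{equation}
Kro\'o \cite{Kr} proved \eqref{1.2} under the additional assumption that $K$ is a
piecewise graph domain, and showed that the exponent cannot be lowered. To our
knowledge it has remained open whether the cusp condition alone implies
\eqref{1.2}, even in the plane and even with $2/\gamma+\varepsilon$ in place of
$2/\gamma$. In the uniform norm the cusps can be treated one at a time, whereas
in $L_p$ one has to understand how they overlap.

Our first two theorems answer the question about \eqref{1.2} in every dimension.

\begin{thm}\label{T1}
Let $K\subset\RR^2$ be a $\Lip\gamma$ domain and $1\le p<\infty$. Then
$$M_{n,p}(K)\ll n^{2/\gamma}.$$
\end{thm}

\begin{thm}\label{T2}
Let $d\ge3$ and $1\le p<\infty$. There is a $\Lip\gamma$ domain $K\subset\RR^d$
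such that, for every $\theta<\frac{d-2}{p+1+\gamma}$,
$$M_{n,p}(K)\gg n^{2/\gamma}(\log n)^{\theta},\qquad n\ge2 .$$
\end{thm}

It remains to ask whether at least the exponent $2/\gamma$ is correct. A
\emph{tube} of length $\ell$, radius $r$ and direction $e$ is a set
$$\tau=\{c+te+v:\ |t|<\ell/2,\ v\perp e,\ |v|<r\}.$$
It is a \emph{$\delta$-tube} if $\ell=1$ and $r=\delta\le1$. We denote by $R\tau$
the image of $\tau$ under the homothety with center $c$ and ratio $R$. Angles
between tubes are angles between their axes. We use the Kakeya conjecture in the
following discretized form.

\medskip
\noindent$({\rm K}_d)$ \emph{For every $\varepsilon>0$ there is $c>0$ such that
the union of any $N$ $\delta$-tubes in $\RR^d$, making pairwise angles at least
$\delta$, has measure at least $cN\delta^{d-1+\varepsilon}$.}
\medskip

The statement $({\rm K}_2)$ is classical, see C\'ordoba \cite{C}, and
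$({\rm K}_3)$ is a theorem of Wang and Zahl \cite[Theorem 1.2]{WZ}. It is often
stated for tubes in a fixed ball. This is no restriction, since the tubes can be
grouped according to the cube of a fixed grid that contains their center.

\begin{thm}\label{T3}
Let $1\le p<\infty$.

{\rm(i)} If $({\rm K}_d)$ holds, then for every $\Lip\gamma$ domain
$K\subset\RR^d$ and every $\varepsilon>0$,
\begin{equation}\label{1.3}
M_{n,p}(K)\ll n^{2/\gamma+\varepsilon}.
\end{equation}

{\rm(ii)} If $({\rm K}_{d_0})$ fails for some $d_0$, then there are $d$,
$\varepsilon>0$ and a $\Lip\gamma$ domain $K\subset\RR^d$ for which \eqref{1.3}
fails.
\end{thm}

\begin{cor}
The estimate \eqref{1.3} holds for all $\Lip\gamma$ domains in $\RR^3$, and there
$\varepsilon$ cannot be omitted. For any fixed $\gamma\in(0,1)$ and
$p\in[1,\infty)$, its validity in all dimensions is equivalent to the validity of
$({\rm K}_d)$ for all $d$.
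\end{cor}

For $d\ge4$ our upper bound is thus conditional. Part (ii) shows that an
unconditional proof in all dimensions would prove the Kakeya conjecture.

The paper is arranged as follows. Section 2 contains two lemmas on polynomials of
one variable and a lemma on dilated tubes. In Section 3 we show that if
$\nabla P$ is large at a point of $K$, then $P$ is large on a nearby tube inside
$K$. In Section 4 we build domains from families of lines and bound their Markov
factors from below. The theorems are proved in Section 5.

\section{Preliminaries}

\subsection{Polynomials of one variable}

We shall replace a slowly varying weight by a comparable polynomial. This device
comes from the theory of doubling weights, see \cite{MT}, \cite[Lemma 4.6]{Da}
and \cite[Lemma 3.3]{LWW}. In our case there is an explicit formula.

\begin{lem}\label{L21}
For positive integers $\mu$ and $n$ there is $Q=Q_{n,\mu}\in\Pi^1_{\mu(n-1)}$
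such that
$$Q(t)\asymp(1+n^2t)^{-\mu},\qquad |Q'(t)|\ll n^2,\qquad 0\le t\le1,$$
with constants depending only on $\mu$.
\end{lem}

\begin{proof}
With the Chebyshev polynomial $T_n$, put
$$Q(t)=\Big(\frac{1-T_n(1-2t)/T_n(1+2n^{-2})}{1+n^2t}\Big)^{\mu}.$$
The numerator vanishes at $t=-n^{-2}$, so $Q$ is a polynomial. Since
$T_n(1+2n^{-2})\ge3$, the numerator lies in $[2/3,4/3]$ for $0\le t\le 1$. The
bound for $Q'$ follows from Markov's inequality.
\end{proof}

\begin{lem}\label{L22}
Let $q\in\Pi_N^1$, $N\ge1$, satisfy $|q|\le1$ on $[0,1]$ and $|q(0)|\ge\eta>0$.
Then for $0<b\le1$ and $h>0$,
$$\big|\{t\in[0,b]:\ |q(t)|<e^{-h}\}\big|
\ll\frac{\sqrt b\,(1+N^2b)}{Nh}\cdot\frac{\log(4/\eta)}{\sqrt\eta},$$
with an absolute constant.
\end{lem}

\begin{proof}
The function $g(\theta)=q(\sin^2\frac\theta2)$ is an even trigonometric
polynomial of degree at most $N$, bounded by $1$ on $\RR$. By Bernstein's
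inequality, $|g''(z)|\le N^2e^{N|\operatorname{Im}z|}$. Since $g'(0)=0$, we get
$|g(iy)|\ge\eta/2$ for $y=\sqrt\eta/(2N)$. The function $e^{iNz}g(z)$ is bounded
and holomorphic in the upper half-plane, and therefore
$$\frac1\pi\int_{\RR}\log\frac1{|g(\theta)|}\,\frac{y\,d\theta}{\theta^2+y^2}
\le Ny+\log\frac2\eta\le\log\frac4\eta .$$
The integrand is nonnegative. If $\theta\in[0,\pi]$ and
$t=\sin^2\frac\theta2\le b$, then $\theta\le\pi\sqrt b$, and so
$$\frac{y}{\theta^2+y^2}\gg\frac{N\sqrt\eta}{1+N^2b},\qquad
\frac{dt}{d\theta}\le\sqrt b .$$
Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Unions of dilated tubes}

The next lemma is a variant of known estimates. Part (i) is C\'ordoba's $L_2$
argument \cite{C}, with the range of angles taken into account. Part (ii) rests
on the projective transformation that relates the Kakeya and Nikodym problems,
see \cite{T}. It is a form of the tube doubling estimate, for which see
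\cite{Ke} and \cite{WZ}. We give the proofs because we need the dependence on the
parameters.

\begin{lem}\label{L23}
Let $\TT$ be a family of $\delta$-tubes contained in a measurable set
$E\subset\RR^d$, and let $R\ge1$.

{\rm(i)} Let $d=2$ and $A\ge1$. Suppose that each $\tau\in\TT$ has a measurable
subset $S(\tau)$ with $|S(\tau)|\ge|\tau|/2$, and that the angle between $\tau$
and $\tau'$ is at most $A\delta$ whenever $S(\tau)\cap S(\tau')\neq\emptyset$.
Then
$$\Big|\bigcup_{\tau\in\TT}R\tau\Big|\ll R^4\log(2A)\,|E|,$$
with an absolute constant.

{\rm(ii)} If $({\rm K}_d)$ holds, then for every $\varepsilon>0$,
$$\Big|\bigcup_{\tau\in\TT}R\tau\Big|\ll R^{4d}\delta^{-\varepsilon}|E|,$$
with a constant depending only on $d$ and $\varepsilon$.
\end{lem}

\begin{proof}
Since tubes are open, we may assume that $\TT$ is finite. Write points as
$(s,y)\in\RR\times\RR^{d-1}$. After splitting $\TT$ into boundedly many
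subfamilies and rotating, we may assume that each axis is the graph of an affine
function $y=l_\tau(s)$ whose slope $\sigma_\tau$ satisfies $|\sigma_\tau|\le1$.
If $s_\tau$ is the first coordinate of the center of $\tau$, then
\begin{equation}\label{2.1}
\{|s-s_\tau|\le\tfrac18,\ |y-l_\tau(s)|\le\tfrac\delta4\}\subset\tau
\subset\{|y-l_\tau(s)|<2\delta\}.
\end{equation}

Fix $u\in\RR$ and consider the tubes for which $R\tau$ meets the hyperplane
$s=u$. They lie in $E_u:=E\cap\{|s-u|\le3R\}$. Among them choose a maximal
collection $\tau_1,\dots,\tau_N$ for which the points $b_i:=l_{\tau_i}(u)$ are
$\delta$-separated, and write $\sigma_i=\sigma_{\tau_i}$. The section of
$\bigcup R\tau$ by the hyperplane is covered by the balls of radius $3R\delta$
about the $b_i$. Hence, if we show for every $u$ that
\begin{equation}\label{2.2}
N\delta^{d-1}\le D\,|E_u|,
\end{equation}
then integration in $u$ gives $|\bigcup R\tau|\ll DR^d|E|$. In proving
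\eqref{2.2} we may take $u=0$.

(i) Order the tubes so that $b_1<\dots<b_N$. If $S(\tau_i)$ meets $S(\tau_j)$,
then
$$|i-j|\,\delta\le|b_i-b_j|\le4\delta+3R|\sigma_i-\sigma_j|,\qquad
|\sigma_i-\sigma_j|\le2A\delta .$$
Thus $|i-j|\le10RA$. If moreover $|i-j|\ge8$, then \eqref{2.1} gives
$$|\tau_i\cap\tau_j|\le\frac{16\delta^2}{|\sigma_i-\sigma_j|}
\ll\frac{R\delta}{|i-j|}.$$
By the Cauchy--Schwarz inequality,
$$(N\delta)^2\le|E_0|\sum_{i,j}|S(\tau_i)\cap S(\tau_j)|
\ll|E_0|\,N\delta R\log(2RA).$$
This proves \eqref{2.2} with $D\ll R^2\log(2A)$.

(ii) We first record a consequence of $({\rm K}_d)$. Let $I$ be an interval of
length $\ell$, let $b_1,\dots,b_{N'}\in[0,1]^{d-1}$ be $\delta$-separated, and
let $\sigma_i\in\RR^{d-1}$ be arbitrary. Then
\begin{equation}\label{2.3}
\Big|\bigcup_{i\le N'}\{s\in I,\ |y-\sigma_i-sb_i|\le\ell\delta\}\Big|
\gg\ell^dN'\delta^{d-1+\varepsilon}.
\end{equation}
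Indeed, the $i$th set contains a tube of length $\ell/2$ and radius
$c_d\ell\delta$ parallel to $(1,b_i)$, and these tubes make angles $\gg\delta$
with each other.

Each interval $[s_{\tau_i}-\frac18,s_{\tau_i}+\frac18]$ contains an interval
$J=[\frac k{16},\frac{k+1}{16}]$, $k\in\mathbb Z$, with $0\notin J$. The same $J$
serves for $\gg N/R$ indices, and we keep only these. By symmetry let
$J\subset[\frac1{16},3R]$. By \eqref{2.1}, the sets
$$G_i=\{s\in J,\ |y-b_i-s\sigma_i|\le\delta/4\}$$
lie in $E_0$. Group the indices according to the unit lattice cube containing
$b_i$. A point belongs to sets $G_i$ from at most $CR^{d-1}$ different groups.

Consider a group of $N'$ indices, and translate its cube to $[0,1]^{d-1}$. The
Jacobian of $(s,y)\mapsto(1/s,y/s)$ is at most $16^{d+1}$ in modulus for
$s\in J$. This map sends $G_i$ onto
$$\{1/s\in J,\ |y-\sigma_i-sb_i|\le s\delta/4\}.$$
So \eqref{2.3} applies with $\ell=(12R)^{-2}$, and the union of the $G_i$ in the
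group has measure $\gg R^{-2d}N'\delta^{d-1+\varepsilon}$. Summing over the
groups, we obtain \eqref{2.2} with $D\ll R^{3d}\delta^{-\varepsilon}$.
\end{proof}

\section{Upper estimates of the gradient at the vertex of a cusp}

In this section $K\subset\RR^d$ is a $\Lip\gamma$ domain. After dilating $K$ and
decreasing $\kappa$, we may assume that \eqref{1.1} holds with the range
$0\le t\le1$. We fix $\mu=4d+1$ and let $Q=Q_{n,\mu}$. A \emph{dyadic number} is
one of $1,2,4,\dots$.

Let $\mathcal C=\{(t,w)\in\RR\times\RR^{d-1}:\ |w|\le t\le1\}$. By Markov's
inequality for convex bodies \cite{Wi}, there is $C_1=C_1(d)\ge1$ such that
\begin{equation}\label{3.1}
\max_{\mathcal C}|\nabla F|\le C_1n^2\max_{\mathcal C}|F|,\qquad
F\in\Pi^d_{(\mu+1)n}.
\end{equation}
Put
\begin{equation}\label{3.2}
\ell:=\frac1{8C_1n^2},\qquad \delta:=\kappa\ell^{\al-1}\asymp n^{2-2\al}.
\end{equation}

\begin{prop}\label{P31}
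Let $P\in\Pi_n^d$. To every $x\in K$ with $\nabla P(x)\ne0$ one can assign dyadic
numbers $R=R_x$ and $\rho=\rho_x$ and a tube $\tau_x\subset K$ of length $\ell$
and radius $\delta\ell$ such that
\begin{equation}\label{3.3}
x\in R\tau_x,\qquad |P|\gg R^{\mu}\rho\,n^{-2\al}|\nabla P(x)|
\quad\text{on }\tau_x .
\end{equation}
If $d=2$, one can also choose measurable sets $S_x\subset\tau_x$ with
$|S_x|\ge|\tau_x|/2$ and the following property. If $x$ and $x'$ have the same
parameters $(R,\rho)$ and $S_x\cap S_{x'}\neq\emptyset$, then the angle between
$\tau_x$ and $\tau_{x'}$ is at most
\begin{equation}\label{3.4}
\delta\exp(CR^3\rho^{2/3}).
\end{equation}
All constants depend only on $d$, $\gamma$ and $\kappa$.
\end{prop}

\begin{proof}
Take $e$ as in \eqref{1.1} and identify $e^\perp$ isometrically with
$\RR^{d-1}$. Define
$$\Phi(t,w)=x+te+\delta w,\qquad F(t,w)=Q(t)\,P(\Phi(t,w)),\qquad
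B=\max_{\mathcal C}|F|>0 .$$
Writing $\nabla_\perp$ for the gradient along $e^\perp$, we have
\begin{equation}\label{3.5}
Q\cdot(\partial_eP)\circ\Phi=\partial_tF-\frac{Q'}{Q}F,\qquad
\delta\,Q\cdot(\nabla_\perp P)\circ\Phi=\nabla_wF .
\end{equation}
At the origin, \eqref{3.1} and Lemma \ref{L21} give
\begin{equation}\label{3.6}
|\partial_eP(x)|\ll n^2B,\qquad|\nabla P(x)|\ll n^2B/\delta\ll n^{2\al}B .
\end{equation}
Hence there is a dyadic number $\rho$ with
\begin{equation}\label{3.7}
\rho\asymp n^{2\al}B/|\nabla P(x)| .
\end{equation}

Let $|F|$ attain its maximum at $\xi\in\mathcal C$. The diameter of $\mathcal C$
is $2$, so \eqref{3.1} shows that $|F|\ge B/2$ on the subset
$\xi+2\ell(\mathcal C-\xi)$ of $\mathcal C$. Since
$\mathcal C\supset\{\frac12<t<1,\ |w|<\frac12\}$, this subset contains a cylinder
$$Z=\{|t-t_0|<\ell/2,\ |w-w_0|<\ell\}$$
on which $t>\ell$. On $Z$ we have $\delta|w|\le\delta t\le\kappa t^\al$. Thus
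$\tau_x:=\Phi(Z)$ is a tube of the required size, with direction $e$, contained
in $K$.

Let $R$ be the dyadic number with $R\ell/8<t_0\le R\ell/4$. Since $|w_0|\le t_0$,
we have $x\in R\tau_x$. On $Z$ we have $R\ell/12\le t\le R\ell$, and so
$Q\asymp R^{-\mu}$. Therefore $|P|\gg R^\mu B$ on $\tau_x$, and \eqref{3.3}
follows from \eqref{3.7}.

Now let $d=2$, and let $c_0>0$ be a small constant. If $\rho\ge c_0/\delta$, then
\eqref{3.4} exceeds $\pi/2$ for large $C$, and we take $S_x=\tau_x$. Suppose that
$\rho<c_0/\delta$. By \eqref{3.6} and \eqref{3.7},
$$|\partial_eP(x)|\ll\rho\delta|\nabla P(x)|\le c_0|\nabla P(x)|.$$
So $|\nabla_\perp P(x)|\ge|\nabla P(x)|/2$ if $c_0$ is small. By \eqref{3.1},
\eqref{3.5} and \eqref{3.7}, the polynomial $G=\partial_wF/(C_1n^2B)$ satisfies
$$|G|\le1\ \text{ on }\mathcal C,\qquad|G(0,0)|\gg1/\rho .$$
For each $\sigma\in[-1,1]$ apply Lemma \ref{L22} to $q(t)=G(t,\sigma t)$, with
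$N=(\mu+1)n$ and $b=\min(1,R\ell)$. Since $dt\,dw=t\,dt\,d\sigma$, we obtain
$$\big|\{(t,w)\in Z:\ |G|<e^{-h}\}\big|
\ll R\ell\cdot\frac{\ell R^{3/2}\rho^{1/2}\log(2\rho)}{h}
\ll\frac{R^{3}\rho^{2/3}}{h}\,|Z| .$$
Take $h=C'R^3\rho^{2/3}$ with $C'$ large. Then
$S_x:=\Phi(\{|G|\ge e^{-h}\}\cap Z)$ occupies at least half of $\tau_x$. By
\eqref{3.5}, at every point of $S_x$ we have $\nabla_\perp P\ne0$ and
$$\frac{|\partial_eP|}{|\nabla_\perp P|}
=\delta\,\frac{|\partial_tF-FQ'/Q|}{|\partial_wF|}\ll\delta R^\mu e^h .$$
So for $y\in S_x$ the axis of $\tau_x$ makes an angle $\ll\delta R^\mu e^h$ with
the line orthogonal to $\nabla P(y)$. This line does not depend on $x$, and
\eqref{3.4} follows.
\end{proof}

\section{Domains generated by families of lines}

\subsection{A lower estimate for the Markov factors}

Let $d=m+2$ with $m\ge1$, and write points as
$(u,y,z)\in\RR\times\RR^m\times\RR$. A pair $(b,\sigma)\in\RR^m\times\RR^m$
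stands for the line $y=b+u\sigma$. For a nonempty compact set
$\LL\subset[-1,1]^m\times[-1,1]^m$ put
\begin{align*}
Y_\LL(u)&=\{y\in\RR^m:\ |y-b-u\sigma|_\infty\le u^\al
\text{ for some }(b,\sigma)\in\LL\},\\
H(\LL)&=\{(u,y,z):\ 0\le u\le1,\ y\in Y_\LL(u),\ |z|\le u^\al\},\\
K(\LL)&=H(\LL)\cup\big([1,2]\times[-5,5]^{m+1}\big).
\end{align*}

\begin{lem}\label{L41}
The set $K(\LL)$ is a $\Lip\gamma$ domain.
\end{lem}

\begin{proof}
The set is compact, and the box satisfies the cone condition. Let
$x\in H(\{(b,\sigma)\})$ with $(b,\sigma)\in\LL$, and put
$$V=\{(s,y,z):\ 0\le s\le1,\ |y-s\sigma|_\infty\le s^\al,\ |z|\le s^\al\}.$$
Since $u^\al+s^\al\le(u+s)^\al$, the points of $x+V$ with first coordinate at
most $1$ lie in $H(\LL)$. The other points of $x+V$ lie in the box.

Let $e$ be the unit vector in the direction $(1,\sigma,0)$, and let
$(s,y,z)=te+v$ with $0\le t\le\kappa$ and $|v|\le\kappa t^\al$. If
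$\kappa=\kappa(d,\gamma)$ is small, then $t/(2\sqrt d)\le s\le1$, and both
$|y-s\sigma|_\infty$ and $|z|$ are at most $2\kappa t^\al\le s^\al$. So
$te+v\in V$, which proves \eqref{1.1}.
\end{proof}

The next proposition gives large Markov factors when the lines are spread out
near $u=0$ and overlap heavily a little further on. From now on
$$\beta:=\al(p+1)+1 .$$

\begin{prop}\label{P42}
Let $1\le p<\infty$ and let $\mu$ be a positive integer. For all large $k$, let
there be given an integer $n_k\ge2^k$, a number $0<t_k\le n_k^{-2}$ and a
nonempty compact set
$$\LL_k\subset[-1/n_k,1/n_k]^m\times[-1,1]^m .$$
Put $J_k=\int_0^{t_k}|Y_{\LL_k}(u)|\,u^\al du$, and suppose that, uniformly
in $k$,
\begin{equation}\label{4.1}
\int_{t_k}^1\frac{|Y_{\LL_k}(u)|\,u^{\beta-1}}{(1+n_k^2u)^{\mu p}}\,du
+n_k^{-\mu p}\ll t_k^{\al p}J_k .
\end{equation}
Then there is a $\Lip\gamma$ domain $K\subset\RR^{m+2}$ such that
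$M_{2\mu n_k,p}(K)\gg t_k^{-\al}$ for all large $k$.
\end{prop}

\begin{proof}
We may assume $k\ge10$. Put $y_k=(1/k,0,\dots,0)\in\RR^m$ and
$\LL_k'=\LL_k+(y_k,0)$. The set
$$\LL=\big(\{0\}\times[-1,1]^m\big)\cup\bigcup_k\LL'_k$$
is compact. We take $K=K(\LL)$, which is a $\Lip\gamma$ domain by Lemma
\ref{L41}.

Fix $k$, and write $n=n_k$ and $t=t_k$. The function $\varphi=u+|y-y_k|^2$ maps
$K$ into $[0,2+36m]$. Consider
$$P=z\,Q_{n,\mu}\Big(\frac{\varphi}{2+36m}\Big)\in\Pi^{m+2}_{2\mu n}.$$
On $K$ we have $\partial_zP\asymp(1+n^2\varphi)^{-\mu}$ and $P=z\,\partial_zP$.
On the part of $H(\LL_k')$ where $u\le t$ we have $\varphi\ll n^{-2}$. Therefore
$\|\partial_zP\|_p^p\gg J_k$.

If $(b,\sigma)\in\LL\setminus\LL_k'$, then
$|b-y_k|_\infty\ge\frac1{2k(k+1)}$, and $|y-y_k|\ge|b-y_k|_\infty-2u$ on
$H(\{(b,\sigma)\})$. Hence $\varphi\gg k^{-4}\gg1/n$ and $|P|\ll n^{-\mu}$ on
$K\setminus H(\LL'_k)$. On $H(\LL_k')$ we use $|P|\ll u^\al(1+n^2u)^{-\mu}$.
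Together with \eqref{4.1}, this gives $\|P\|_p^p\ll t^{\al p}J_k$.
\end{proof}

\subsection{Two families of lines}

The first family is an explicit Venetian blind, of the kind used by Davies
\cite{Dav} and Falconer \cite{F}. The idea of suppressing one digit at a time is
familiar from constructions of Besicovitch sets, see \cite{Wo}.

Let $h,q\ge2$ be integers, let $L>1$, and put $s_j=L^{(j-1)/(h-1)}$. For
$\nu\in\{0,\dots,q-1\}^h$ define the affine function
$$f_\nu(s)=\sum_{j=1}^hc_j(s)\,\nu_jq^{-j},\qquad c_j(s)=1-\frac s{s_j}.$$
Then $0\le f_\nu(0)\le1$ and $|f_\nu'|\le1$. Let $X(s,\omega)\subset\RR$ be the
closed $\omega$-neighborhood of the set of all values $f_\nu(s)$.

\begin{lem}\label{L43}
{\rm(i)} If $0\le s\le1/2$ and $\omega\ge q^{-h}$, then $|X(s,\omega)|\ge1/2$.

{\rm(ii)} If $1\le s\le L$, then
$|X(s,\omega)|\le\dfrac{\log L}{h-1}+\dfrac{1+2\omega q^h}{q}$.

{\rm(iii)} If $s\ge1$, then $|X(s,\omega)|\le2s+2\omega$.
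\end{lem}

\begin{proof}
(i) Here $1/2\le c_1\le\dots\le c_h\le1$. Let $\nu$ run through its values in
lexicographic order. Then $f_\nu(s)$ starts at $0$ and ends at a value at least
$(1-q^{-h})/2$. Each increment has the form
$$c_jq^{-j}-(q-1)\sum_{i>j}c_iq^{-i}\le c_jq^{-h}\le q^{-h}.$$
Hence $X(s,\omega)\supset[0,1/2]$.

(ii) Let $j$ be the least index with $s_j\ge s$. Then
$0\le c_j\le(\log L)/(h-1)$, and $0\le c_i\le1$ for $i>j$. For each of the
$q^{j-1}$ choices of $\nu_1,\dots,\nu_{j-1}$, the values $f_\nu(s)$ lie in an
interval of length $c_jq^{1-j}+q^{-j}$. The estimate follows.

(iii) This holds because $|c_j(s)|\le s$ for all $j$.
\end{proof}

The second family exists only if the Kakeya conjecture is false.

\begin{lem}\label{L44}
Suppose that $({\rm K}_{d_0})$ fails. Then there is $\eta\in(0,1]$ with the
following property. For every integer $r\ge1$ and $m=r(d_0-1)$, there are
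arbitrarily small $\delta>0$ and vectors $b_i\in[-1,1]^m$,
$\sigma_i\in[-2,2]^m$, $1\le i\le N$, such that $|b_i-b_j|_\infty\ge\delta$ for
$i\neq j$ and the function
$$V(s)=\Big|\bigcup_{i\le N}\big(\sigma_i+sb_i+[-2\delta,2\delta]^m\big)\Big|$$
satisfies $\int_0^1V(s)\,ds\ll\delta^{r\eta}N\delta^m$, with a constant
independent of $\delta$.
\end{lem}

\begin{proof}
For some $\eta\in(0,1]$ and arbitrarily small $\delta_0$ there are $N_0$
$\delta_0$-tubes in $\RR^{d_0}$, with pairwise angles at least $\delta_0$, whose
union has measure $\ll N_0\delta_0^{d_0-1+\eta}$. Passing to a fixed proportion
of them and rotating, we may assume that the axes are graphs with slopes of norm
at most $1$. These slopes are $\delta_0$-separated.

Group the tubes according to the cube of side $1/16$ containing their center. The
unions of the groups have bounded overlap, so one group satisfies the same
estimate with its own cardinality, which we again call $N_0$. Translate its cube
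to $[0,1/16]^{d_0}$, use the first inclusion in \eqref{2.1} for $|s|\le1/16$, and
replace $s$ by $(s-1)/16$. With $\delta=\delta_0/(16d_0)$ we obtain $N_0$ pairs
$\sigma_i,b_i\in[-1,1]^{d_0-1}$, with $|b_i-b_j|_\infty\ge\delta$, whose function
$V=V_0$ satisfies
$$\int_0^2V_0(s)\,ds\ll\delta^\eta N_0\delta^{d_0-1}.$$
By averaging, there are $\theta_1,\dots,\theta_r\in[0,1]$ with
$$\int_0^1\prod_{l=1}^rV_0(s+\theta_l)\,ds\le\Big(\int_0^2V_0(s)\,ds\Big)^r .$$
The $N=N_0^r$ pairs $(\sigma_{i_l}+\theta_lb_{i_l})_{l\le r}$,
$(b_{i_l})_{l\le r}$ have the required properties.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T1}]
We use the notation of Section 3, so that $\mu=9$. Let $P\in\Pi_n^2$ and
$\lambda>0$. For dyadic $R$ and $\rho$, consider the points $x\in K$ with
$|\nabla P(x)|>\lambda$ and $(R_x,\rho_x)=(R,\rho)$. By \eqref{3.3} they are
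covered by the sets $R\tau_x$, while the tubes $\tau_x$ lie in
$$E_{R,\rho}(\lambda)=\{y\in K:\ |P(y)|>cR^\mu\rho\,n^{-2\al}\lambda\}.$$
After dilation by $1/\ell$, Lemma \ref{L23}(i) applies to these tubes with
$A=\exp(CR^3\rho^{2/3})$. Hence
$$|\{x\in K:\ |\nabla P(x)|>\lambda\}|
\ll\sum_{R,\rho}R^7\rho^{2/3}|E_{R,\rho}(\lambda)| .$$
Multiplying by $p\lambda^{p-1}$ and integrating in $\lambda$, we get
$$\|\,|\nabla P|\,\|_p^p\ll n^{2\al p}\|P\|_p^p
\sum_{R,\rho}R^{7-9p}\rho^{2/3-p}.$$
The sum over dyadic $R$ and $\rho$ converges because $p\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $m=d-2$ and fix an integer $\mu\ge3(\al m+\beta)$. For large $k$ put
$$n=2^k,\qquad h=\Big\lfloor\frac k{\log^2k}\Big\rfloor,\qquad
R=\Big(\frac h{\log h}\Big)^{m/\beta},\qquad L=R^2,$$
$$q=\lceil hL^\al\rceil,\qquad t=\frac1{Rn^2},\qquad W=(t/4)^\al q^h .$$
Since $\log q\ll\log h$, we have $q^h=n^{o(1)}$. As $\al>1$, it follows that
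$W\le t\le1/n$ for large $k$. Let $\LL_k$ consist of the lines
$$y=W\big(f_{\nu^1}(u/t),\dots,f_{\nu^m}(u/t)\big),\qquad
\nu^1,\dots,\nu^m\in\{0,\dots,q-1\}^h .$$
Then $\LL_k\subset[-1/n,1/n]^m\times[-1,1]^m$, and
$$|Y_{\LL_k}(ts)|=W^m\big|X\big(s,(4s)^\al q^{-h}\big)\big|^m .$$
Lemma \ref{L43}(i), used for $1/4\le s\le1/2$, gives
$t^{\al p}J_k\gg W^mt^{\beta}$. By parts (ii) and (iii) of that lemma, the
integral in \eqref{4.1} is at most a constant times
$$W^mt^\beta\Big[\Big(\frac{\log h}h\Big)^m\int_1^L
\frac{s^{\beta-1}\,ds}{(1+s/R)^{\mu p}}
+\int_L^\infty\frac{s^{\al m+\beta-1}\,ds}{(s/R)^{\mu p}}\Big].$$
The expression in brackets is
$$\ll\Big(\frac{\log h}h\Big)^mR^\beta+R^{2(\al m+\beta)-\mu p}\le2 .$$
Also $W^mt^\beta\gg t^{\al m+\beta}\ge n^{-\mu p}$, because $t\ge n^{-3}$. Thus
\eqref{4.1} holds with $n_k=n$ and $t_k=t$.

Since $\al/\beta=1/(p+1+\gamma)$, Proposition \ref{P42} gives a $\Lip\gamma$
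domain $K$ with
$$M_{2^{k+1}\mu,\,p}(K)\gg n^{2\al}R^\al
\asymp2^{2\al k}\Big(\frac k{\log^3k}\Big)^{\frac{d-2}{p+1+\gamma}}.$$
The Markov factors are nondecreasing in the degree, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) We repeat the proof of Theorem \ref{T1} with $\mu=4d+1$, using Lemma
\ref{L23}(ii) instead of Lemma \ref{L23}(i). This yields
$$\|\,|\nabla P|\,\|_p^p\ll\delta^{-\varepsilon}n^{2\al p}\|P\|_p^p
\sum_{R,\rho}R^{4d-\mu p}\rho^{-p}.$$
The sum converges, $\delta\asymp n^{2-2\al}$ by \eqref{3.2}, and $\varepsilon>0$
is arbitrary. This proves \eqref{1.3}.

(ii) Let $\eta$ be as in Lemma \ref{L44}. Fix an integer
$r\ge2(\beta+\al+1)/\eta$, and put $m=r(d_0-1)$ and $a=\max\{3,3/(\al-1)\}$. For
a small $\delta$ provided by that lemma, put
$$n=\lceil\delta^{-a}\rceil,\qquad L=\delta^{-\eta/(2d_0)},\qquad
U=\frac{\sqrt L}{n^2},\qquad t=\frac UL,\qquad W=\frac{U^\al}\delta .$$
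Then $L\le1/\delta$, $L^{m+1}\le\delta^{-r\eta/2}$, $U\le\delta^2/n$ and
$U^{\al-1}\le\delta^3$. Let $\LL$ consist of the lines
$$y=W\big((1-v)b_i+Lv\sigma_i+\zeta\big),\qquad v=u/U,\quad1\le i\le N,\quad
\zeta\in[-\delta,\delta]^m .$$
In the maximum norm, their intercepts are at most $2W\le1/n$ and their slopes are
at most $3LW/U\le3\delta\le1$. Put $\Theta=N(W\delta)^m$.

For $0\le v\le\delta/(12L)$ the points $(1-v)b_i+Lv\sigma_i$ are within
$\delta/4$ of the $b_i$, so they are $\delta/2$-separated. Hence
$|Y_\LL(u)|\gg\Theta$ for $0\le u\le\delta t/12$, and
\begin{equation}\label{5.1}
t^{\al p}\int_0^t|Y_\LL(u)|\,u^\al du\gg\Theta\,t^\beta\delta^{\al+1}.
\end{equation}

For $t\le u\le U$ put $s=(1-v)/(Lv)\in[0,1]$. Then
$$(1-v)b_i+Lv\sigma_i=Lv(\sigma_i+sb_i),\qquad1\le Lv\le L,\qquad
u^\al\le W\delta .$$
Thus $|Y_\LL(u)|\le(WL)^mV(s)$. Since $|du/ds|\le UL$, Lemma \ref{L44} gives
$$\int_t^U|Y_\LL(u)|\,u^{\beta-1}du\ll U^\beta L^{m+1}\delta^{r\eta}\,\Theta
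\le\Theta\,t^\beta\delta^{r\eta/2-\beta}\le\Theta\,t^\beta\delta^{\al+1}.$$

Finally, $|Y_\LL(u)|\ll1$ for $u\le1$, and so
$$\int_U^1\frac{|Y_\LL(u)|\,u^{\beta-1}}{(1+n^2u)^{\mu p}}\,du+n^{-\mu p}
\ll L^{-\mu p/2}.$$
The right side of \eqref{5.1} is bounded below by a power of $\delta$ that does
not depend on $\mu$. It therefore dominates $L^{-\mu p/2}$ once $\mu$ is fixed
large enough, and then \eqref{4.1} holds.

Choose a sequence of values of $\delta$ for which the corresponding $n=n_k$
satisfy $n_k\ge2^k$. Proposition \ref{P42} gives a $\Lip\gamma$ domain
$K\subset\RR^{m+2}$ with
$$M_{2\mu n_k,p}(K)\gg t^{-\al}=n_k^{2\al}L^{\al/2}
\gg n_k^{2\al+\al\eta/(4ad_0)}.$$
So \eqref{1.3} fails for $\varepsilon<\al\eta/(4ad_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} M. Baran, Markov inequality on sets with polynomial
parametrization, Ann. Polon. Math. 60 (1994), 69--79.

\bibitem{C} A. C\'ordoba, The Kakeya maximal function and the spherical summation
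multipliers, Amer. J. Math. 99 (1977), 1--22.

\bibitem{Da} F. Dai, Multivariate polynomial inequalities with respect to
doubling weights and $A_\infty$ weights, J. Funct. Anal. 235 (2006), 137--170.

\bibitem{Dav} R. O. Davies, On accessibility of plane sets and differentiation of
functions of two real variables, Proc. Cambridge Philos. Soc. 48 (1952),
215--232.

\bibitem{Di} Z. Ditzian, Multivariate Bernstein and Markov inequalities,
J. Approx. Theory 70 (1992), 273--283.

\bibitem{F} K. J. Falconer, Sets with prescribed projections and Nikodym sets,
Proc. London Math. Soc. 53 (1986), 48--64.

\bibitem{G} P. Goetgheluck, In\'egalit\'e de Markov dans les ensembles effil\'es,
J. Approx. Theory 30 (1980), 149--154.

\bibitem{HST} E. Hille, G. Szeg\H o and J. D. Tamarkin, On some generalizations
of a theorem of A. Markoff, Duke Math. J. 3 (1937), 729--739.

\bibitem{Ke} T. Keleti, Are lines much bigger than line segments?, Proc. Amer.
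Math. Soc. 144 (2016), 1535--1541.

\bibitem{Kr} A. Kro\'o, Sharp $L_p$ Markov type inequality for cuspidal domains
in $\RR^d$, J. Approx. Theory 250 (2020), 105336.

\bibitem{KS} A. Kro\'o and J. Szabados, Markov--Bernstein type inequalities for
multivariate polynomials on sets with cusps, J. Approx. Theory 102 (2000),
72--95.

\bibitem{LWW} J. Li, H. Wang and K. Wang, Weighted $L_p$ Markov factors with
doubling weights on the ball, arXiv preprint, 2022.

\bibitem{MT} G. Mastroianni and V. Totik, Weighted polynomial inequalities with
doubling and $A_\infty$ weights, Constr. Approx. 16 (2000), 37--71.

\bibitem{PP} W. Paw{\l}ucki and W. Ple\'sniak, Markov's inequality and
$C^\infty$ functions on sets with polynomial cusps, Math. Ann. 275 (1986),
467--480.

\bibitem{T} T. Tao, The Bochner--Riesz conjecture implies the restriction
conjecture, Duke Math. J. 96 (1999), 363--375.

\bibitem{WZ} H. Wang and J. Zahl, Volume estimates for unions of convex sets, and
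the Kakeya set conjecture in three dimensions, arXiv:2502.17655.

\bibitem{Wi} D. R. Wilhelmsen, A Markov inequality in several dimensions,
J. Approx. Theory 11 (1974), 216--220.

\bibitem{Wo} T. Wolff, Recent work connected with the Kakeya problem, in:
Prospects in Mathematics, Amer. Math. Soc., Providence, RI, 1999, 129--162.

\end{thebibliography}

\end{document}
```
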